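\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\gl}{{\rm gl}}
\newcommand{\sll}{{\rm sl}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\End}{{\rm End}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\str}{{\rm str}}
\newcommand{\ad}{{\rm ad}}
\newcommand{\lk}{{\rm lk}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Sc}{{\cal S}}
\newcommand{\B}{{\cal B}}
\newcommand{\Sy}{{\mathfrak S}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\wt}{\widetilde}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{fact}[lemma]{Fact}
\newenvironment{proof}[1][]{\noindent{\bf Proof#1:}}{$\Box$\medskip}

\begin{document}
\parindent0cm
\parskip4pt

\title{\bf The tug-the-hook symmetry of quantum $6j$-symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}
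\maketitle

\begin{abstract}
We prove the conjecture of Lanina and Sleptsov that the Racah matrices of
$U_q(\sll_N)$ are invariant under the tug-the-hook transformation of Young
diagrams. The result holds with arbitrary multiplicities and for every $q$ that
is not a root of unity. The same method gives a second family of symmetries, in
which each diagram is moved inside its own hook, and a Regge symmetry in every
rank. As a converse, we determine all coincidences between reduced colored HOMFLY
invariants of knots at $A=q^N$, $N\in\Z$: apart from duality, the tug-the-hook
transformation is the only one.
\end{abstract}

\section*{Introduction}

Besides the symmetries of a tetrahedron, the $6j$-symbols of $\sll_2$ have a
hidden symmetry that was found by Regge in 1959 (\cite{Reg}). It can be read off
from Racah's formula, also in the quantum case. For $U_q(\sll_N)$ with $N>2$
tensor products have multiplicities, no comparable formula is available, and
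hidden symmetries have mostly been studied in multiplicity-free families
(see \cite{AMS}). Mishnyakov, Sleptsov and Tselousov found a transformation of
Young diagrams, called tug-the-hook, that preserves the colored HOMFLY invariants
of knots at $A=q^N$, and they traced it back to Lie superalgebras
(\cite{MST1}, \cite{MST2}). Lanina and Sleptsov conjectured that it is a symmetry
of the $6j$-symbols themselves, including those with multiplicities
(\cite{LaS}). They checked examples and showed that the conjecture would follow
from the eigenvalue hypothesis of \cite{IMMM}. In this paper we prove their
conjecture without using that hypothesis.

Throughout, $q\in\C^*$ is not a root of unity. For partitions $\la,\mu,\ka$ let
$$M_q(\la,\mu;\ka)=\Hom_{U_q(\gl_N)}(V_\ka,V_\la\otimes V_\mu).$$
The two ways of decomposing $V_{\la^1}\otimes V_{\la^2}\otimes V_{\la^3}$ are
related by the {\em Racah matrices} $U_q=U_q(\la^1,\la^2,\la^3;\nu)$,
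$$
U_q:\ \bigoplus_\ka M_q(\la^1,\la^2;\ka)\otimes M_q(\ka,\la^3;\nu)\longrightarrow
\bigoplus_\eta M_q(\la^2,\la^3;\eta)\otimes M_q(\la^1,\eta;\nu).
$$
Their blocks are the quantum $6j$-symbols. They are the same for $U_q(\gl_N)$ and
$U_q(\sll_N)$, and they do not depend on $N$ as long as $\nu$ has at most $N$
rows. We call $\ka$ (resp.\ $\eta$) a {\em channel} when its summand is non-zero.
We say that two Racah matrices $U_q$, $\wt U_q$ {\em coincide} under
$\ka\mapsto\wt\ka$, $\eta\mapsto\wt\eta$, if these maps are bijections between the
channels and there are isomorphisms $g$ between the corresponding spaces $M_q$
with
\begin{equation}\label{e:coincide}
\wt U_q\circ\bigoplus_\ka (g\otimes g)\ =\ \bigoplus_\eta (g\otimes g)\circ U_q .
\end{equation}
The two matrices then have the same entries in bases that correspond under~$g$.
For $q>0$ the maps $g$ can be taken to be unitary (Lemma~\ref{l:unitary}).

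Let $\la'$ be the transpose of $\la$ and let $|\la|$ be its number of boxes. For
$m,n\geq 0$, the partition $\la$ lies in the {\em $(m|n)$-hook} if
$\la_{m+1}\leq n$. For $0\not=\e\in\Z$ we write $\mu=T^{m|n}_\e\la$ if $\la$ and
$\mu$ lie in this hook, both contain the rectangle with $m$ rows and $n$ columns,
and
$$
\mu_i=\la_i+\e\quad(i\leq m),\qquad \mu'_j=\la'_j-\e\quad (j\leq n).
$$
This partially defined map is the {\em tug-the-hook} transformation. We let
$T^{m|n}_0$ be the identity on all partitions in the hook. Our main result is the
following theorem.

\begin{theorem}\label{t:tug}
Write $T_\e=T_\e^{m|n}$. Assume that $T_{\e_i}\la^i$ is defined for $i=1,2,3$, that
$\nu$ lies in the $(m|n)$-hook, and that $V_\nu$ occurs in
$V_{\la^1}\otimes V_{\la^2}\otimes V_{\la^3}$. Then $T_{\e_1+\e_2+\e_3}\nu$ is
defined, and
$$
U_q(\la^1,\la^2,\la^3;\nu)\quad\mbox{and}\quad
U_q(T_{\e_1}\la^1,T_{\e_2}\la^2,T_{\e_3}\la^3;T_{\e_1+\e_2+\e_3}\nu)
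$$
coincide under $\ka\mapsto T_{\e_1+\e_2}\ka$, $\eta\mapsto T_{\e_2+\e_3}\eta$.
One family of maps $g$ serves for all these Racah matrices. It carries the
braiding of $V_{\la^1}$ and $V_{\la^2}$, multiplied by
$(-1)^{n\e_1\e_2}q^{a_{12}}$, to the braiding of the transformed modules, where
\begin{equation}\label{e:aij}
a_{ij}=\e_i|\la^j|+\e_j|\la^i|+(m-n)\e_i\e_j .
\end{equation}
\end{theorem}

In Theorem~\ref{t:tug} the hook is common to all diagrams and the shifts add up.
There is a second symmetry in which these roles are exchanged.

\begin{theorem}\label{t:dualtug}
Let $m_i,n_i\geq 0$ $(i=1,2,3)$ and $\e\in\Z$. For $I\subset\{1,2,3\}$ write
$T^I=T_\e^{m_I|n_I}$ with $m_I=\sum_{i\in I}m_i$, $n_I=\sum_{i\in I}n_i$. If
$T^i\la^i$ $(i=1,2,3)$ and $T^{123}\nu$ are defined, then
$$
U_q(\la^1,\la^2,\la^3;\nu)\quad\mbox{and}\quad
U_q(T^1\la^1,T^2\la^2,T^3\la^3;T^{123}\nu)
$$
coincide under $\ka\mapsto T^{12}\ka$, $\eta\mapsto T^{23}\eta$.
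\end{theorem}

For a partition $\la$ with at most $m$ rows and at most $k$ columns, let
$C^m_k\la=(k-\la_m,\ldots,k-\la_1)$ be its complement in the rectangle.

\begin{theorem}\label{t:regge}
Let $m_1,m_2,m_3,k\geq 0$. Theorem~\ref{t:dualtug} remains true when $T^I$ is
replaced by $C^{m_I}_k$.
\end{theorem}

Take $m_i=1$, $\la^i=(2j_i)$, $\nu=(k,k-2j_4)$ with $k=j_1+j_2+j_3+j_4$. Then
Theorem~\ref{t:regge} replaces the four spins $j_i$ by $k/2-j_i$ and fixes the
spins of the channels. This is the Regge symmetry of $U_q(\sll_2)$. With $m_i=N-1$
and $k=\nu_1$ the theorem identifies every Racah matrix of $U_q(\sll_N)$ with one
of $U_q(\sll_{3N-4})$. The idea of obtaining the classical Regge symmetry from
the duality of a second general linear group is used by Boalch in \cite{Boa}, and
our proof of Theorem~\ref{t:regge} builds on it. For rectangular symmetries of
multiplicities see \cite{BOR}.

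It is natural to ask whether the HOMFLY invariants have further symmetries of the
tug-the-hook type. Let $H_{\la,N}(K)$ be the colored HOMFLY polynomial of the
$0$-framed knot $K$ with color $\la$, divided by its value on the trivial knot and
then specialized to $A=q^N$. Here $q$ is a variable, $N$ is any integer, and $\la$
may have more than $N$ rows. For $N=0$ this is the colored Alexander polynomial of
\cite{MST1}.

\begin{theorem}\label{t:only}
(1) If the knot invariants $H_{\la,N}$ and $H_{\mu,N'}$ are equal and not
constant, then $N=N'$.

(2) We have $H_{\la,N}=H_{\mu,N}$ if and only if one of the following holds:
\begin{itemize}
\item[(a)] $\mu=T^{m|n}_\e\la$ for some $\e,m,n$ with $m-n=N$,
\item[(b)] $N>0$ and $\mu=C^N_k\la$ for some $k$,
\item[(c)] $N<0$ and $\mu'=C^{-N}_k\la'$ for some $k$.
\end{itemize}
\end{theorem}

The sufficiency of (a) is the result of \cite{MST1} and \cite{MST2}, and (b), (c)
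express the invariance under passing to the dual representation. The new
statement is that the list is complete.

The paper is organized as follows. In Section~\ref{s:asso} we use the Drinfeld
associator to reduce Theorems~\ref{t:tug} to~\ref{t:regge} to the case $q=1$ and
to a computation of contents. Sections~\ref{s:schur} and~\ref{s:models} describe
the multiplicity spaces in terms of $\gl(m|n)$-modules, once by tensor products and
once by restriction. The three theorems are proved in Section~\ref{s:proof}. In
Section~\ref{s:ws} we express $H_{\la,N}$ through a Laurent polynomial
$\chi_{\la,N}$, and in Section~\ref{s:only} we recover this polynomial from
diagrams with one and two loops, which proves Theorem~\ref{t:only}.
Section~\ref{s:links} contains the version of the symmetry for links.

\section{Racah matrices and the associator $\Phi_{KZ}$}\label{s:asso}

Let $\Sc$ be the direct sum over $d\geq0$ of the categories of finite-dimensional
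complex representations of the symmetric groups $\Sy_d$. With the induction
product it is a semisimple symmetric tensor category with simple objects $S_\la$.
For $V=S_{(1)}$ we have $\End(V^{\otimes d})=\C[\Sy_d]$. Let
$$
M(\la^1,\ldots,\la^r;\nu)=\Hom_\Sc(S_\nu,S_{\la^1}\otimes\ldots\otimes S_{\la^r}).
$$
Composition of morphisms defines isomorphisms
\begin{eqnarray*}
L:\ \bigoplus_\ka M(\la^1,\la^2;\ka)\otimes M(\ka,\la^3;\nu)&\longrightarrow&
M(\la^1,\la^2,\la^3;\nu),\\
R:\ \bigoplus_\eta M(\la^2,\la^3;\eta)\otimes M(\la^1,\eta;\nu)&\longrightarrow&
M(\la^1,\la^2,\la^3;\nu).
\end{eqnarray*}
We call $U_1=R^{-1}L$ the {\em classical} Racah matrix.

Let $t$ be the natural endomorphism of $X\otimes Y$ that is given on
$V^{\otimes a}\otimes V^{\otimes b}$ by the sum of the transpositions $(i\,j)$ with
$i\leq a<j$. The sum of all transpositions acts on $S_\la$ by the total content
$c(\la)=\sum_{(i,j)\in\la}(j-i)$. Therefore
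\begin{equation}\label{e:t}
t=c(\ka)-c(\la)-c(\mu)\quad\mbox{on}\quad M(\la,\mu;\ka).
\end{equation}
Choose $\hbar\in\C\setminus\Q$ with $q=e^{\pi i\hbar}$, and consider the
Knizhnik--Zamolodchikov equation
\begin{equation}\label{e:KZ}
G'(x)=\hbar\left(\frac{t^{12}}{x}+\frac{t^{23}}{x-1}\right)G(x),\qquad 0<x<1 .
\end{equation}
The operators $t^{12}$, $t^{23}$ are diagonalizable with integer eigenvalues, so
the equation is non-resonant. It has unique solutions
$G_0\sim x^{\hbar t^{12}}$ at $0$ and $G_1\sim(1-x)^{\hbar t^{23}}$ at $1$, where
$\sim$ means equality up to a holomorphic left factor with value~$1$. Let
$\Phi=\Phi_{KZ}=G_1^{-1}G_0$.

The associator $\Phi$ and the braiding ${\rm flip}\circ q^{t}$ satisfy the pentagon
and hexagon equations as power series in $\hbar$ (\cite{Dri}). They are holomorphic
in $\hbar$ outside a discrete set of non-zero rational numbers, so the equations
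hold for our value of $\hbar$ (compare \cite{NeT}). We obtain a braided tensor
category $\Sc_q$ with the same objects and morphisms as $\Sc$. The next statement
is a well-known case of the Drinfeld--Kohno theorem; see \cite{LNSS} for a recent
discussion in terms of $6j$-symbols. We include the short proof.

\begin{prop}\label{p:DK}
There are isomorphisms $M_q(\la,\mu;\ka)\cong M(\la,\mu;\ka)$ under which the
braiding becomes ${\rm flip}\circ q^t$ and
\begin{equation}\label{e:Uq}
U_q=R^{-1}\,\Phi\, L .
\end{equation}
\end{prop}
\begin{proof}
The braiding of $V\otimes V$ in $\Sc_q$ has eigenvalues $q$ and $-q^{-1}$. This
gives a braided tensor functor from the idempotent completion of the category of
Hecke algebras ${\cal H}_d(q)$ to $\Sc_q$. Put all brackets of $V^{\otimes d}$ to the
left. The $k$-th Jucys--Murphy element of ${\cal H}_d(q)$ is the double braiding of
$V^{\otimes (k-1)}$ with $V$. It is mapped to $q^{2X_k}$, where
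$X_k=\sum_{i<k}(i\,k)$.

Since $q$ is not a root of unity, ${\cal H}_d(q)$ is semisimple. The joint spectrum
of its Jucys--Murphy elements on the simple module labeled $\la$ is simple and
consists of the sequences $(q^{2c_1},\ldots,q^{2c_d})$, where $(c_1,\ldots,c_d)$ runs
over the content sequences of the standard tableaux of shape $\la$ (\cite{Ram}).
These spectra are disjoint for different $\la$. Hence $S_\la$ becomes the simple
${\cal H}_d(q)$-module labeled $\la$. So the map ${\cal H}_d(q)\to\C[\Sy_d]$ is
surjective, it is bijective for reasons of dimension, and the functor is an
equivalence. By quantum Schur--Weyl duality (\cite{Jim}) the Hecke category has the
multiplicity spaces, braidings and Racah matrices of the polynomial
$U_q(\gl_N)$-modules.
\end{proof}

\begin{lemma}\label{l:transfer}
Assume that two classical Racah matrices coincide under $\ka\mapsto\wt\ka$,
$\eta\mapsto\wt\eta$ with maps $g$. Assume also that $c(\wt\ka)-c(\ka)$ is
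independent of $\ka$ and that $c(\wt\eta)-c(\eta)$ is independent of $\eta$. Then
equation~(\ref{e:coincide}) holds with the same maps $g$.
\end{lemma}
\begin{proof}
Let $g_L$ and $g_R$ be the two direct sums in equation~(\ref{e:coincide}). By the
first assumption $\wt Lg_LL^{-1}=\wt Rg_RR^{-1}$. Call this isomorphism $\gamma$.
The first expression for $\gamma$ and equation~(\ref{e:t}) show that
$\wt t^{\,12}=\gamma t^{12}\gamma^{-1}+a$ for a scalar $a$. The second expression
shows that $\wt t^{\,23}=\gamma t^{23}\gamma^{-1}+b$ for a scalar $b$. The
normalized solutions of equation~(\ref{e:KZ}) are therefore related by
$$\wt G_i=x^{\hbar a}(1-x)^{\hbar b}\,\gamma G_i\gamma^{-1}\qquad(i=0,1).$$
This implies $\wt\Phi\gamma=\gamma\Phi$. By equation~(\ref{e:Uq}) we obtain
$\wt U_qg_L=\wt R^{-1}\wt\Phi\gamma L=\wt R^{-1}\gamma\Phi L=g_RU_q$.
\end{proof}

For $q>0$ the spaces $M_q$ carry Hermitian inner products for which all Racah
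matrices are unitary.

\begin{lemma}\label{l:unitary}
For $q>0$, equation~(\ref{e:coincide}) remains true when each map $g$ is replaced
by its unitary part $g|g|^{-1}$, where $|g|=(g^*g)^{1/2}$.
\end{lemma}
\begin{proof}
From $g_R=\wt U_qg_LU_q^{-1}$ we get $|g_R|=U_q|g_L|U_q^{-1}$, and hence
$g_R|g_R|^{-1}U_q=\wt U_qg_L|g_L|^{-1}$. Polar decomposition commutes with direct
sums and tensor products.
\end{proof}

The next lemma will provide the second assumption of Lemma~\ref{l:transfer}.

\begin{lemma}\label{l:content}
Whenever the left sides are defined, we have
\begin{eqnarray}
c(T_\e^{m|n}\la)&=&c(\la)+\e|\la|+\e(m-n)(\e-m+n)/2,\label{e:cT}\\
c(C^m_k\la)&=&c(\la)-(k-m)|\la|+km(k-m)/2.\label{e:cC}
\end{eqnarray}
\end{lemma}
\begin{proof}
Let $\e>0$. The contents of the added boxes have the sum
$$\e\sum_{i\leq m}\la_i+m\e(\e+1)/2-\e m(m+1)/2,$$
and those of the removed boxes have the sum
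$$-\e\sum_{j\leq n}\la'_j+n\e(\e-1)/2+\e n(n+1)/2 .$$
Since $\sum_{i\leq m}\la_i+\sum_{j\leq n}\la'_j=|\la|+mn$, the difference gives
equation~(\ref{e:cT}). The case $\e<0$ follows by exchanging $\la$ and
$T_\e^{m|n}\la$, which has $|\la|+\e(m-n)$ boxes.

The rectangle has total content $km(k-m)/2$. We obtain $C^m_k\la$ by removing a
rotated copy of $\la$ from it, and the rotation changes a content $x$ into
$k-m-x$. This gives equation~(\ref{e:cC}).
\end{proof}

\section{Schur functors and $\gl(m|n)$-modules}\label{s:schur}

For a super vector space $W$ and a representation $X$ of $\Sy_d$ let
$X(W)=(X\otimes W^{\otimes d})_{\Sy_d}$. This defines a symmetric tensor functor
from $\Sc$ to $\gl(W)$-modules, which is natural with respect to even linear maps
of $W$. We denote the image of a morphism $f$ by $f_W$. All homomorphisms of
modules are assumed to be even. For the following fact see \cite{BeR} and
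\cite{Ser}.

\begin{fact}\label{f:SW}
Let $W=\C^{m|n}$. The module $S_\la(W)$ is non-zero iff $\la$ lies in the
$(m|n)$-hook. In that case it is the simple module with highest weight
$$\la^\natural=\left(\la_1,\ldots,\la_m\ |\ \max(\la_1'-m,0),\ldots,
\max(\la'_n-m,0)\right).$$
Different partitions in the hook have different highest weights.
\end{fact}

For $\e\in\Z$ let $B^\e=B_W^\e=\C b_\e$ be the $1$-dimensional module of parity
$n\e$ on which $x\in\gl(W)$ acts by $\e\,\str(x)$. It is the $\e$-th power of the
Berezinian, and its weight is $\e\beta$ with $\beta=(1,\ldots,1\,|-1,\ldots,-1)$.
The next lemma is the explanation of the tug-the-hook transformation given in
\cite{MST2}.

\begin{lemma}\label{l:ber}
For $\la,\mu$ in the $(m|n)$-hook the following are equivalent:
$$
(1)\ \ B^\e\otimes S_\la(W)\cong S_\mu(W),\qquad
(2)\ \ \mu^\natural=\la^\natural+\e\beta,\qquad
(3)\ \ \mu=T^{m|n}_\e\la .
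$$
\end{lemma}
\begin{proof}
Both modules in (1) are simple highest weight modules. In both of them the parity
of a weight vector is the sum of the last $n$ coordinates of its weight. So (1)
and (2) are equivalent. Clearly (3) implies (2).

For the converse we may assume $\e>0$. If $m,n>0$, then (2) gives
$\la'_n-m\geq\e$. Hence $\mu_m>\la_m\geq n$, and both diagrams contain the
$m\times n$ rectangle. If $mn=0$, the rectangle is empty. For diagrams that contain
the rectangle, (2) is the definition of (3).
\end{proof}

For $W=\C^m$ and a $\gl(W)$-module $X$, let $X^{(k)}$ be the pull-back of $X$ along
the homomorphism $x\mapsto -x^T$, tensored with the character $k\,\tr$. Comparing
highest weights we see that for $\la,\mu$ with at most $m$ rows
\begin{equation}\label{e:dual}
S_\la(W)^{(k)}\cong S_\mu(W)\quad\mbox{iff}\quad\mu=C^m_k\la .
\end{equation}

\section{Two models of the multiplicity spaces}\label{s:models}

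The first model is immediate from Fact~\ref{f:SW} and Schur's lemma.

\begin{lemma}\label{l:model1}
If $S_\nu(W)\not=0$, then $f\mapsto f_W$ is an isomorphism
$$
M(\la^1,\ldots,\la^r;\nu)\longrightarrow
\Hom_{\gl(W)}\left(S_\nu(W),S_{\la^1}(W)\otimes\ldots\otimes S_{\la^r}(W)\right).
$$
\end{lemma}

For the second model let $W=W_1\oplus\ldots\oplus W_r$ and
${\mathfrak l}=\bigoplus_i\gl(W_i)\subset\gl(W)$. Let
$\pi_i:S_{\la^i}(W)\to S_{\la^i}(W_i)$ be induced by the projection onto $W_i$.

\begin{lemma}\label{l:model2}
If $S_{\la^i}(W_i)\not=0$ for all $i$, then
$f\mapsto(\pi_1\otimes\ldots\otimes\pi_r)\circ f_W$ is an isomorphism
$$
M(\la^1,\ldots,\la^r;\nu)\longrightarrow
\Hom_{\mathfrak l}\left(S_\nu(W),S_{\la^1}(W_1)\otimes\ldots\otimes
S_{\la^r}(W_r)\right).
$$
\end{lemma}
\begin{proof}
Let $d_i=|\la^i|$ and $P=\prod_i\Sy_{d_i}$. Both sides vanish unless
$|\nu|=\sum_i d_i$. An element of the right side factors through the part of
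$S_\nu(W)$ that has degree $d_i$ in $W_i$ for all $i$. This part is
$$(S_\nu\otimes W_1^{\otimes d_1}\otimes\ldots\otimes W_r^{\otimes d_r})_P .$$
Apply Fact~\ref{f:SW} to each $W_i$. It follows that the right side is identified
with $\Hom_P(S_\nu,S_{\la^1}\boxtimes\ldots\boxtimes S_{\la^r})$. Under this
identification our map sends $f$ to its component at the identity coset of the
induced representation. This is the isomorphism of Frobenius reciprocity.
\end{proof}

In both models the maps $L$ and $R$ are given by composition of module
homomorphisms,
\begin{equation}\label{e:LR}
L(f\otimes f')=(f\otimes 1)\circ f',\qquad R(f\otimes f')=(1\otimes f)\circ f'.
\end{equation}
For the first model this holds because $X\mapsto X(W)$ is a tensor functor. In the
second model a channel $\ka$ is evaluated on $W_1\oplus W_2$ and a channel $\eta$
on $W_2\oplus W_3$. The resulting modules are non-zero by Lemma~\ref{l:model2} for
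$r=2$. Equation~(\ref{e:LR}) then follows from the naturality of $f_W$ with respect
to the projections of $W$ onto these two subspaces.

\section{Proof of Theorems~\ref{t:tug}, \ref{t:dualtug} and~\ref{t:regge}}
\label{s:proof}

\begin{proof}[ of Theorem~\ref{t:tug}]
We use the model of Lemma~\ref{l:model1} with $W=\C^{m|n}$. All channels are
contained in $\nu$, so they lie in the hook. Let $F_\e(X)=B^\e\otimes X$. Define
natural isomorphisms of modules
$J:F_{\e+\e'}(X\otimes Y)\to F_\e(X)\otimes F_{\e'}(Y)$ by
\begin{equation}\label{e:J}
J(b_{\e+\e'}\otimes x\otimes y)=(-1)^{n\e'\deg(x)}\,
b_\e\otimes x\otimes b_{\e'}\otimes y .
\end{equation}
They satisfy
\begin{equation}\label{e:Jass}
(J\otimes1)\circ J=(1\otimes J)\circ J=:J_3,\qquad
{\rm flip}\circ J=(-1)^{n\e\e'}J\circ F_{\e+\e'}({\rm flip}).
\end{equation}
Indeed, both sides of the first equation multiply $x_1\otimes x_2\otimes x_3$ by the
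sign with exponent $n\e_2\deg(x_1)+n\e_3(\deg(x_1)+\deg(x_2))$. The second equation
follows from the sign rule for the flip.

By Lemma~\ref{l:ber} we can choose, once and for all, an isomorphism
$u:F_\e(S_\la(W))\to S_{T_\e\la}(W)$ for every pair $(\la,\e)$ such that $T_\e\la$
is defined.

Assume that $T_\e\la$ and $T_{\e'}\mu$ are defined, that $\ka$ lies in the hook,
and that $M(\la,\mu;\ka)\not=0$. Then $F_{\e+\e'}(S_\ka(W))$ is isomorphic to a
simple summand of $S_{T_\e\la}(W)\otimes S_{T_{\e'}\mu}(W)$, so it has the form
$S_{\wt\ka}(W)$. By Lemma~\ref{l:ber} the partition $T_{\e+\e'}\ka$ is defined and
equal to $\wt\ka$. We obtain an isomorphism
$g:M(\la,\mu;\ka)\to M(T_\e\la,T_{\e'}\mu;\wt\ka)$ by
\begin{equation}\label{e:g}
g(f)=(u\otimes u)\circ J\circ F_{\e+\e'}(f)\circ u^{-1}.
\end{equation}
Applying this argument twice, we see that $T_{\e_1+\e_2+\e_3}\nu$ is defined and
that channels are mapped to channels. The shifts $-\e_i$ give the inverse maps, so
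the maps between channels are bijective.

For $\psi\in M(\la^1,\la^2,\la^3;\nu)$ put
$$\gamma(\psi)=(u\otimes u\otimes u)\circ J_3\circ F_{\e_1+\e_2+\e_3}(\psi)
\circ u^{-1}.$$
In the composition $(g(f)\otimes1)\circ g(f')$ the two maps $u^{\pm1}$ that belong
to the channel cancel. Equations~(\ref{e:LR}), (\ref{e:Jass}) and the naturality of
$J$ therefore imply
\begin{equation}\label{e:gamma}
\wt L\circ(g\otimes g)=\gamma\circ L,\quad\mbox{and likewise}\quad
\wt R\circ(g\otimes g)=\gamma\circ R .
\end{equation}
So the classical Racah matrices coincide. All channels $\ka$ have the same number
of boxes, and so do all channels $\eta$. By equation~(\ref{e:cT}) we can apply
Lemma~\ref{l:transfer}, and the quantum Racah matrices coincide.

Finally, equations~(\ref{e:t}) and~(\ref{e:cT}) show that the transformation
increases the value of $t$ on $M(\la^1,\la^2;\ka)$ by $a_{12}$. Together with
Proposition~\ref{p:DK} and the second part of equation~(\ref{e:Jass}) this proves
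the statement about the braiding.
\end{proof}

\begin{proof}[ of Theorem~\ref{t:dualtug}]
We use the model of Lemma~\ref{l:model2} with $W_i=\C^{m_i|n_i}$. Let
$W_I=\bigoplus_{i\in I}W_i$. For a module $X$ over $\gl(W_I)$, or over a block
diagonal subalgebra of it, let $F_I(X)=B^\e_{W_I}\otimes X$. Supertrace and parity
are additive. So for disjoint $I,I'$ the restriction of $B^\e_{W_{I\cup I'}}$ to
$\gl(W_I)\oplus\gl(W_{I'})$ is $B^\e_{W_I}\otimes B^\e_{W_{I'}}$. Hence
formula~(\ref{e:J}), with the sign $(-1)^{n_{I'}\e\deg(x)}$, defines natural
isomorphisms
$$J:F_{I\cup I'}(X\otimes Y)\longrightarrow F_I(X)\otimes F_{I'}(Y)$$
for a $\gl(W_I)$-module $X$ and a $\gl(W_{I'})$-module $Y$. They satisfy the first
part of equation~(\ref{e:Jass}).

Let $\ka$ be a channel. There is a surjection
$S_\nu(W_{123})\to S_\ka(W_{12})\otimes S_{\la^3}(W_3)$ of modules over
$\gl(W_{12})\oplus\gl(W_3)$. By applying $F_{123}$ we obtain a surjection
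$$S_{T^{123}\nu}(W_{123})\longrightarrow F_{12}(S_\ka(W_{12}))\otimes
S_{T^3\la^3}(W_3).$$
The left side is a direct sum of modules $S_{\wt\ka}(W_{12})\otimes S_\mu(W_3)$.
Therefore the highest weight of $F_{12}(S_\ka(W_{12}))$ is $\wt\ka^\natural$ for some
$\wt\ka$. By Lemma~\ref{l:ber} the partition $T^{12}\ka$ is defined and equal to
$\wt\ka$. The same argument applies to the channels $\eta$.

Now choose isomorphisms $u:F_I(S_\la(W_I))\to S_{T^I\la}(W_I)$ and define $g$ and
$\gamma$ as in the previous proof. The maps $g$ are isomorphisms, so channels go to
channels, and the shift $-\e$ shows that this correspondence is bijective.
Equation~(\ref{e:gamma}) holds for the same reason as before. We conclude with
equation~(\ref{e:cT}) and Lemma~\ref{l:transfer}.
\end{proof}

\begin{proof}[ of Theorem~\ref{t:regge}]
Let $W_i=\C^{m_i}$ and $F_I(X)=X^{(k)}$. The map $x\mapsto-x^T$ preserves the
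diagonal blocks and the trace is additive. So
$F_{I\cup I'}(X\otimes Y)=F_I(X)\otimes F_{I'}(Y)$, and we can take $J$ to be the
identity. The proof of Theorem~\ref{t:dualtug} now applies word for word, with
equation~(\ref{e:dual}) in place of Lemma~\ref{l:ber} and equation~(\ref{e:cC}) in
place of equation~(\ref{e:cT}).
\end{proof}

\section{The weight system $w_{\la,N}$}\label{s:ws}

From now on $q=e^{h/2}$ with a formal variable $h$. Let $\B$ be the $\Q$-vector
space of unitrivalent diagrams with unlabeled legs modulo the relations $(AS)$ and
$(IHX)$ (see \cite{BN}). We require that every connected component has a trivalent
vertex, and we allow components without legs. Let $\B'\subset\B$ be spanned by the
diagrams in which every component has a leg. The degree of a diagram is half its
number of vertices.

For $D\in\B$ and $x\in\gl_N$, place $x$ on all legs, place the form
$\tr(a[b,c])$ on all trivalent vertices, and contract with the trace form. This
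gives an invariant polynomial $f_D(x)$. The expansion of the contraction into
ribbon graphs (\cite{BN}) shows that
$$f_D(x)=P_D(p_0,p_1,p_2,\ldots),\qquad p_j=\tr(x^j),\quad p_0=N,$$
for a polynomial $P_D$ that does not depend on $N$. This polynomial is unique,
because $p_1,\ldots,p_k$ are algebraically independent for all $N\geq k$. For a
Laurent polynomial $\chi$ we write $P_D[\chi]$ for the value of $P_D$ at the numbers
$p_j$ defined by $\chi(e^s)=\sum_jp_js^j/j!$.

Let $w_{\la,N}(D)$ be the scalar by which the symmetrization of $f_D$ in
$U(\gl_N)$ acts on $S_\la(\C^N)$. For fixed $\la$ it is a polynomial in $N$, and we
use this polynomial to define $w_{\la,N}$ for all $N\in\Z$. Let $Z_d(K)\in\B'$ be the
part of degree $d$ of the Kontsevich integral of the $0$-framed knot $K$,
normalized to be $1$ on the trivial knot and transferred to $\B'$ by the inverse of
the symmetrization map. We need three known results.

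\begin{fact}\label{f:Z}
(1) We have $H_{\la,N}(K)=\sum_d w_{\la,N}(Z_d(K))\,h^d$.

(2) The elements $Z_d(K)$ span the part of degree $d$ of $\B'$.

(3) There is a linear automorphism $\partial_\Omega$ of $\B$ such that
$w_{\la,N}(\partial_\Omega D)=f_D(\la+\rho)$ whenever $\la$ has at most $N$ rows.
Here $\la+\rho$ is the diagonal matrix with entries $\la_i-i+(N+1)/2$.
\end{fact}

For large $N$, part (1) is the universality of the Kontsevich integral for quantum
invariants (\cite{LeM}). It extends to all $N$ because the coefficients of both
sides are polynomials in $N$. Part (2) is Kontsevich's theorem (\cite{BN}; see also
Section~2.3 of \cite{CDV}). Part (3) is Duflo's theorem (\cite{Duf}) in the
diagrammatic form of \cite{BGRT}. The map $\partial_\Omega$ glues wheels to a
diagram, and it is the identity up to terms with fewer legs.

Define
\begin{equation}\label{e:chi}
\chi_{\la,N}(z)=\sum_{i\geq1}\left(z^{\la_i-i}-z^{-i}\right)+\frac{1-z^{-N}}{z-1}
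\ \in\Z[z^{\pm1}].
\end{equation}

\begin{lemma}\label{l:chi}
(1) The number $P_D[\chi]$ does not change when $\chi(z)$ is replaced by
$z^\e\chi(z)$ or by $\chi(z^{-1})$.

(2) We have $H_{\la,N}=H_{\mu,N}$ iff $P_D[\chi_{\la,N}]=P_D[\chi_{\mu,N}]$ for all
$D\in\B$.
\end{lemma}
\begin{proof}
(1) Every leg of $D$ ends at a trivalent vertex, so $f_D(x+\e\cdot 1)=f_D(x)$. The
map $x\mapsto-x^T$ preserves the bracket and the trace form, so
$f_D(-x^T)=f_D(x)$. By the uniqueness of $P_D$ these two equations are identities
of polynomials in the $p_j$. They say that $P_D$ is invariant under multiplying the
series $\sum_j p_js^j/j!$ by $e^{\e s}$ and under $s\mapsto-s$.

(2) If $\la$ has at most $N$ rows, then $\chi_{\la,N}=\sum_{i\leq N}z^{\la_i-i}$.
Fact~\ref{f:Z}(3) and the invariance of $f_D$ under adding scalars give
\begin{equation}\label{e:wchi}
w_{\la,N}(\partial_\Omega D)=P_D[\chi_{\la,N}].
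\end{equation}
Both sides are polynomials in $N$, so this equation holds for all $N\in\Z$. By parts
(1) and (2) of Fact~\ref{f:Z}, we have $H_{\la,N}=H_{\mu,N}$ iff
$w_{\la,N}=w_{\mu,N}$ on $\B'$. A component without legs contributes a factor that
depends only on $N$, so this is equivalent to equality on $\B$. Now use
equation~(\ref{e:wchi}) and the bijectivity of $\partial_\Omega$.
\end{proof}

\section{Proof of Theorem~\ref{t:only}}\label{s:only}

For $\chi\in\Q[z^{\pm1}]$ define
$$
a_\chi(z)=\chi(z)\chi(z^{-1}),\quad
b_\chi(u,v)=\chi(u)\chi(v)\chi(u^{-1}v^{-1}),\quad
\overline b_\chi(u,v)=b_\chi(u^{-1},v^{-1}).
$$

\begin{lemma}\label{l:loops}
The value $\chi(1)$ and the numbers $P_D[\chi]$ for connected diagrams $D$ with one
or two loops determine $a_\chi$ and $b_\chi+\overline b_\chi$.
\end{lemma}
\begin{proof}
Let $x$ be diagonal with entries $x_i$, and write $\chi(e^s)=\sum_ie^{sx_i}$. Up to
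sign, the wheel with $k$ legs is mapped to $\tr((\ad\,x)^k)$. The generating series
of these values is
$$\tr\left(e^{s\,\ad\, x}\right)=\sum_{i,j}e^{s(x_i-x_j)}=a_\chi(e^s).$$

Now consider theta graphs with legs on two of their three edges. Up to signs, the
generating series of their values is obtained by applying
$e^{s_1\ad\,x}\otimes e^{s_2\ad\,x}\otimes1$ to the structure tensor
$$\sum_{i,j,k}\left(E_{ij}\otimes E_{jk}\otimes E_{ki}-
E_{ij}\otimes E_{ki}\otimes E_{jk}\right)$$
and by evaluating the form $\tr(abc)-\tr(acb)$ on the result. With $u=e^{s_1}$ and
$v=e^{-s_2}$ this gives
$$
\sum_{i,j,k}(1-\delta_{ij}\delta_{jk})
\left(u^{x_i}(uv)^{-x_j}v^{x_k}+(uv)^{x_i}u^{-x_j}v^{-x_k}\right)
=b_\chi+\overline b_\chi-2\chi(1).
$$
By the uniqueness of $P_D$ both formulas are identities in the variables $p_j$.
Hence they hold for every Laurent polynomial $\chi$.
\end{proof}

The autocorrelation $a_\chi$ alone does not determine $\chi$ up to shift and
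reflection, because homometric sets exist (see \cite{RoS}). The following lemma is a
variant of the classical recovery of a function from its triple correlation
(\cite{AdK}).

\begin{lemma}\label{l:recover}
Let $\chi,\psi\in\Q[z^{\pm1}]$ satisfy $a_\chi=a_\psi$ and
$b_\chi+\overline b_\chi=b_\psi+\overline b_\psi$. Then $\psi(z)=z^\e\chi(z)$ or
$\psi(z)=z^\e\chi(z^{-1})$ for some $\e\in\Z$.
\end{lemma}
\begin{proof}
If one of $\chi,\psi$ is zero, then so is the other. Assume that both are non-zero.
Since $b_\chi\overline b_\chi=a_\chi(u)a_\chi(v)a_\chi(uv)$, the pairs
$\{b_\chi,\overline b_\chi\}$ and $\{b_\psi,\overline b_\psi\}$ have the same sum and
the same product in the integral domain $\Q[u^{\pm1},v^{\pm1}]$. So they are equal.
After replacing $\chi(z)$ by $\chi(z^{-1})$ if necessary, we have $b_\chi=b_\psi$.

The rational function $r=\psi/\chi$ then satisfies $r(u)r(v)r(u^{-1}v^{-1})=1$. By
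fixing $u\in\C^*$ and choosing $v$ generically we see that $r$ has no zero and no
pole in $\C^*$. Hence $r=\zeta z^\e$ with $\zeta\in\Q$ and $\zeta^3=1$, which implies
$\zeta=1$.
\end{proof}

It remains to translate this result into Young diagrams. We put $\la_0=\infty$.

\begin{lemma}\label{l:maya}
For given $\la$ and $N$ there are unique $m,n\geq0$ with $m-n=N$ and
$\la_m\geq n\geq\la_{m+1}$. With these numbers we have
\begin{equation}\label{e:maya}
\chi_{\la,N}=\sum_{i=1}^mz^{\la_i-i}-\sum_{j=1}^nz^{j-1-\la'_j}.
\end{equation}
The exponents in the first sum are $\geq-N$, and those in the second sum are $<-N$.
\end{lemma}
\begin{proof}
The set $\Z$ is the disjoint union of $Y=\{\la_i-i\mid i\geq1\}$ and
$\{j-1-\la'_j\mid j\geq1\}$ (see \cite{Mac}, I.(1.7)). By equation~(\ref{e:chi}) the
coefficient of $z^p$ in $\chi_{\la,N}$ is $1$ if $p\in Y$ and $p\geq-N$, it is $-1$
if $p\notin Y$ and $p<-N$, and it is $0$ otherwise. Let $m$ and $n$ be the numbers
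of exponents of these two kinds. Then equation~(\ref{e:maya}) holds, and
$m-n=\chi_{\la,N}(1)=N$. The number $m$ is characterized by
$\la_m-m\geq-N>\la_{m+1}-m-1$. With $n=m-N$ these are the inequalities of the lemma.
\end{proof}

\begin{proof}[ of Theorem~\ref{t:only}]
(1) By Fact~\ref{f:Z} we have $w_{\la,N}=w_{\mu,N'}$ on $\B'$, and there is a
non-empty diagram $D\in\B'$ with $w_{\la,N}(D)\not=0$. Let $D^\circ$ be obtained by
inserting a bubble into an edge of $D$. The Killing form of $\gl_N$ is
$2N\,\tr(xy)-2\,\tr(x)\tr(y)$. Its second term does not contribute, because the edge
has a trivalent end. So for a suitable orientation of the two new vertices we have
$w_{\la,N}(D^\circ)=2N\,w_{\la,N}(D)$ and $w_{\mu,N'}(D^\circ)=2N'\,w_{\mu,N'}(D)$.
This implies $N=N'$.

(2) By Lemmas~\ref{l:chi}, \ref{l:loops} and~\ref{l:recover} we have
$H_{\la,N}=H_{\mu,N}$ iff
$$\chi_{\mu,N}(z)=z^\e\chi_{\la,N}(z)\quad\mbox{or}\quad
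\chi_{\mu,N}(z)=z^\e\chi_{\la,N}(z^{-1})$$
for some $\e\in\Z$. In both cases the numbers $m,n$ of Lemma~\ref{l:maya} are the
same for $\la$ and $\mu$, since they count the positive and the negative
coefficients. The inequalities $\la_m\geq n\geq\la_{m+1}$ say that $\la$ lies in the
$(m|n)$-hook and contains the $m\times n$ rectangle. By equation~(\ref{e:maya}) the
first case is therefore equivalent to (a).

In the second case we must have $mn=0$, because in both $\chi_{\la,N}$ and
$\chi_{\mu,N}$ every positive term has a larger exponent than every negative term.
If $m=n=0$, then $\la$ and $\mu$ are empty and (a) holds. If $n=0<m$, then $N=m$ and
the equation reads $\mu_i=\e+m+1-\la_{m+1-i}$ for $i\leq m$. This is (b). If
$m=0<n$, then $N=-n$ and the equation reads $\mu'_j=n-1-\e-\la'_{n+1-j}$ for
$j\leq n$. This is (c).
\end{proof}

\section{$T_\e^{m|n}$ and the HOMFLY invariants of links}\label{s:links}

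The extension of the symmetry from knots to links was proposed in \cite{LaS}. Let
$K=K_1\cup\ldots\cup K_r$ be an oriented link with $0$-framed components, colors
$\la^1,\ldots,\la^r$ and linking numbers $\lk_{ij}$. Let $H_{\la^1,\ldots,\la^r;N}(K)$
be its colored HOMFLY polynomial, divided by the value of the trivial knot with
color $\la^1$ and then specialized to $A=q^N$.

\begin{prop}\label{p:links}
Let $N=m-n$ and $\mu^i=T^{m|n}_{\e_i}\la^i$ for $i=1,\ldots,r$. With $a_{ij}$ as in
equation~(\ref{e:aij}) we have
$$
H_{\mu^1,\ldots,\mu^r;N}(K)=(-1)^{n(\e_2+\ldots+\e_r)}\,
q^{2\sum_{i<j}\lk_{ij}a_{ij}}\,H_{\la^1,\ldots,\la^r;N}(K).
$$
\end{prop}
\begin{proof}
Cut $K_1$ open. The invariant is obtained from the Kontsevich integral of the
resulting tangle by the following weight system: cable the components, insert Young
idempotents, replace each chord by $h$ times a sum of transpositions, and replace
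each closed loop by $N$. For $W=\C^{m|n}$ the Casimir tensor $\omega$ of the
supertrace form acts on $W\otimes W$ as the flip, and $W$ has superdimension $N$.
So this is the weight system of $\gl(W)$ with the modules $S_{\la^i}(W)$.

By Lemma~\ref{l:ber} the transformation tensors the $i$-th module with $B^{\e_i}$.
This multiplies the supertrace on a closed component $K_i$ by $(-1)^{n\e_i}$. On a
chord between $K_i$ and $K_j$ it replaces $\omega$ by
$$\omega+\e_i\,(1\otimes{\rm id}_W)+\e_j\,({\rm id}_W\otimes1)+\e_i\e_jN .$$
This is $\omega+a_{ij}$, because ${\rm id}_W\in\gl(W)$ acts on $S_\la(W)$ by $|\la|$.
Up to the sign, the new weight system is therefore the convolution product of the
old one with the weight system that assigns $ha_{ij}$ to each such chord. Since the
Kontsevich integral is group-like and the framings are zero, the invariant is
multiplied by $\exp(h\sum_{i<j}\lk_{ij}a_{ij})$.
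\end{proof}

\end{document}
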